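\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{url}
\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}
\title[Uniform expansions for the zeros of the deformed exponential]{Uniform asymptotic expansions for the zeros of the deformed exponential function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C15, 41A60; Secondary 11F11, 34K06}
\keywords{Deformed exponential function; uniform asymptotic expansion; Eisenstein series; saddle point method}

\begin{abstract}
Let $x_k(q)$ be the $k$-th zero of $f(x)=\sum_{n\ge0}q^{n(n-1)/2}x^n/n!$. Wang and Zhang expanded $x_k(q)$ in powers of $1/k$ for fixed $0<q<1$. We obtain expansions to all orders which hold uniformly over all complex $q$ with $0<|q|\le1$, $q\ne1$. Away from roots of unity of small order, the coefficients are polynomials in the Eisenstein series $E_2,E_4,E_6$, evaluated at $qe^{-1/k}$. Near these roots of unity they are elementary functions of one implicit parameter, except at two points near $q=-1$, where the Airy function appears. We deduce an asymptotic formula for the $n$-th Taylor coefficient of $q^{k-1}x_k(q)$, with relative error $O(k^{-1}\log k)$ uniformly in $n$.
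\end{abstract}

\maketitle

\section{Introduction}
Let $0<|q|\le1$ and $q\ne1$. The deformed exponential function
\[
f(x)=\sum_{n=0}^\infty\frac{x^n}{n!}q^{n(n-1)/2}
\]
is the entire solution of $f'(x)=f(qx)$ with $f(0)=1$. Its logarithm enumerates connected graphs, and it is the partition function of a lattice gas on one site \cite{SS}. We number its zeros $x_1,x_2,\dots$ by increasing modulus and write
\[
x_k=-kq^{1-k}X_k(q).
\]

For $0<q<1$ the zeros are negative and simple \cite{MFB,Is}. In this case Langley \cite{La} showed that $X_k$ converges as $k\to\infty$, and Zhang \cite{Zh} found the first two terms of its expansion. Wang and Zhang \cite{WZ} then proved that for fixed $0<q<1$ and every $n\ge1$,
\begin{equation}\label{WZ}
X_k(q)=1+\sum_{i=1}^nC_i(q)k^{-1-i}+o(k^{-1-n}),\qquad C_i\in\mathbb Q[E_2,E_4,E_6].
\end{equation}
Here $E_2,E_4,E_6$ are the Eisenstein series. With $A_i=\sum_{m\ge1}m^i\sigma(m)q^m$, where $\sigma$ is the sum of divisors, one has $C_1=A_0=(1-E_2)/24$ and $C_2=-A_1$. For fixed $k$ and $q\to1^-$, see Dovgal et al.\ \cite{DPRRW}.

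Eremenko \cite{Er} proved that $X_k\to1$ for complex $|q|<1$. For $|q|=1$ the zeros were studied by Nassif \cite{Na} for one quadratic irrational angle, and by Eremenko and Ostrovskii \cite{EO} for general irrational angles. Recently Xie and Zhang \cite[Theorems 1.1 and 1.2]{XZ} proved three conjectures of Sokal \cite{So}. They showed that the zeros are always simple and of distinct moduli, and that $X_k$ extends to a continuous nonvanishing function on $\{|q|\le1,\ q\ne1\}$, holomorphic for $|q|<1$. Moreover $X_k=1+\sum_{n\ge1}a_{k,n}q^n$ with
\begin{equation}\label{XZ}
a_{k,n}\asymp\frac1k\min\Big\{1,\frac nk\Big\}+\frac{\sigma(n)}{k^2}e^{-n/k}.
\end{equation}
The behaviour of $a_{k,n}$ for fixed $n$ had been determined by Kuznetsov \cite{Ku}.

The expansion \eqref{WZ} is not uniform as $q\to1$, and its coefficients have no meaning on the unit circle. Our aim is to expand $X_k$ to all orders on the whole closed disc. Throughout, $k$ is large. \emph{Neither the lower bound on $k$ nor the implied constants depend on $q$.}

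A \emph{lift} of $q$ is a pair $(\zeta,t)$, where $\zeta$ is a root of unity and $q=\zeta e^{-t/k}$. Thus $\Re t\ge0$. We denote the order of $\zeta$ by $b$, and set
\[
Q=qe^{-1/k},\qquad \Lambda=\min\Big\{2\pi k,\ \min_{\rm lifts}b|1+t|\Big\},\qquad
D_i=\sum_{j=0}^{i-1}\frac1{j!}\Big(q\frac{d}{dq}\Big)^jC_{i-j}.
\]

\begin{theorem}\label{thm1}
Let $n\ge0$. For $0<|q|\le1$ and $|1-q|\ge1/k$,
\[
x_k=-kq^{1-k}\Big(1+\sum_{i=1}^{4n-3}D_i(Q)k^{-1-i}+O_n(\Lambda^{-2n-2})\Big).
\]
\end{theorem}
For example, $D_1=A_0$, $D_2=0$ and $D_3=-\frac1{10}A_0+\frac35A_1-\frac{13}{10}A_0^2$. Since $\Lambda\ge k(1-|q|)$, expanding $D_i(Q)$ about $q$ gives \eqref{WZ} for all complex $q$ in the open disc. For $q=e^{2\pi i\alpha}$ we have $\Lambda\asymp\min_{b\ge1}(b+k\|b\alpha\|)$, where $\|\cdot\|$ is the distance to the nearest integer. So we get a complete asymptotic expansion for \emph{every} irrational $\alpha$.

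\begin{corollary}\label{cor}
Let $q=e^{2\pi i\alpha}\ne1$. Then $x_k\sim-kq^{1-k}$ if and only if $\alpha$ is irrational, and $x_k+kq^{1-k}$ is bounded if and only if $\inf_{b\ge1} b\|b\alpha\|>0$.
\end{corollary}

When $\Lambda$ is small another expansion takes over. Put $\beta=\pi/b$. For $\Re t>0$ the equation
\begin{equation}\label{phi}
\beta t=\phi(1+\phi\cot\theta),\qquad\theta=\beta-\phi,
\end{equation}
has exactly one solution with $0<\Re\phi<\beta$, and this solution extends continuously to $\Re t\ge0$ (Lemma \ref{branch}). For $(b,t)\ne(1,0)$ define
\begin{equation}\label{L0}
\rho=\frac{\beta}{\sin\theta+\phi\cos\theta},\qquad u_\pm=\rho e^{\pm i\theta},\qquad L_0=\log\rho+\phi\cot\theta-t.
\end{equation}
Logarithms of functions of $t$ are continued from their principal values at large positive $t$, and $\log X_k$ is the branch that vanishes at $q=0$. Finally, let $y_*=0.639\ldots$ be the positive root of $y(1+\tanh y)=1$, and put $\tau_*=2y_*^2/\pi=0.260\ldots$

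\begin{theorem}\label{thm2}
Let $N\ge1$ and $\varepsilon>0$. Suppose that $q\ne1$ has a lift with $b|1+t|\le k^{1/3}$, and that $|t\pm i\tau_*|\ge\varepsilon$ if $b=2$. Then
\begin{equation}\label{cusp}
\log X_k=\sum_{j=0}^{N-1}L_j(b,t)k^{-j}+O_{N,\varepsilon}(k^{-N}).
\end{equation}
The functions $L_j$ $(j\ge1)$ are determined recursively by \eqref{formal}, and are bounded in this range. If $b=1$ and $|t|\le1$, they are $O(|t|^{2/3})$ and the remainder is $O(|t|^{2/3}k^{-N})$.
\end{theorem}
For example,
\[
L_1=\frac1{2(u_+-u_-)}\log\frac{t+1/u_+}{t+1/u_-}.
\]
It remains to treat the two excluded points. By conjugation we may take $t_*=i\tau_*$.

\begin{theorem}\label{thm3}
There are $\varepsilon_0>0$ and functions $B,W,P_j,\widetilde P_j$ of $(z,t)$, holomorphic near $(L_0(2,t_*),t_*)$, with the following property. Let $N\ge1$, $q=-e^{-t/k}$, $\Re t\ge0$ and $|t-t_*|\le\varepsilon_0$. With the branch fixed in Section \ref{airy}, the equation
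\begin{equation}\label{airyeq}
kB+\log\Big(k^{1/6}\Ai(k^{2/3}W)\sum_{j=0}^{N-1}P_jk^{-j}+k^{-1/6}\Ai'(k^{2/3}W)\sum_{j=0}^{N-1}\widetilde P_jk^{-j}\Big)=0
\end{equation}
has exactly one root $z$ with $|z-L_0|\le k^{-3/4}$, and $\log X_k=z+O_N(k^{-N})$. Moreover $\log X_k=L_0+O(k^{-1}\log k)$, and at $t=t_*$,
\[
\log X_k=L_0+\frac{iy_*}{6\pi}\,\frac{\log k}{k}+O(k^{-1}).
\]
\end{theorem}
The last formula shows that the exclusion in Theorem \ref{thm2} is necessary. Using Theorem \ref{thm1} when $\Lambda>k^{1/3}$, we see that the three theorems give $x_k$ with relative error $O_N(k^{-N})$, for every $N$, on the whole set $0<|q|\le1$, $q\ne1$.

This uniformity allows us to sharpen \eqref{XZ} to an asymptotic formula. Let $c_b(n)=\sum\zeta^{-n}$ be the Ramanujan sum over the roots of unity of order $b$, and put
\[
V_b(t)=e^{L_0(b,t)}-1-\frac{\pi^2}{6b^2(1+t)^2},\qquad
\widehat V_b(x)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}V_b(t)e^{xt}\,dt.
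\]

\begin{theorem}\label{thm4}
Uniformly for all $n\ge1$,
\[
a_{k,n}=\frac{\sigma(n)}{k^2}e^{-n/k}+\frac1k\sum_{b=1}^\infty c_b(n)\widehat V_b\Big(\frac nk\Big)+O\Big(\frac{n\log k}{k^2(n+k)}\Big).
\]
By \eqref{XZ}, the relative error is $O(k^{-1}\log k)$.
\end{theorem}

In Section \ref{pre} we compare $f$ with a theta function and set up a contour integral for it. Section \ref{saddle} evaluates this integral and proves Theorems \ref{thm2} and \ref{thm3}. In Section \ref{match} we match the two resulting expansions. The matching reveals the cancellation in the $D_i$ that is needed for Theorem \ref{thm1}, and it leads to Theorem \ref{thm4}.

\begin{remark}
The closest work is \cite[Section 3]{XZ}, where the zeros are located for $|q|=1$ in order to separate them. The division of the circle by means of lifts, the Gauss sums in Lemma \ref{integral}, the two first approximations $1-E_2(Q)/(24k^2)$ and $e^{L_0}$, the substance of Lemma \ref{branch} and the critical value $\tau_*$ all appear there. What we add are the expansions to all orders, with uniform remainders on the closed disc, and Theorem \ref{thm4}. Apart from the last sentence of that theorem, the results of \cite{XZ} enter our proofs only in the numbering of the zeros. Theta series were used for this problem already in \cite{Er,Zh,WZ}.
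\end{remark}

\section{Preliminary Results}\label{pre}
Put $m=n-k+\frac12$ in the series for $f$. Up to a nonvanishing factor, $f(-kq^{1-k}e^z)$ equals
\[
F(z)=\sum_{m\in\mathbb Z+1/2}(-1)^{m-1/2}q^{(m^2-1/4)/2}\gamma(m)e^{mz},\qquad
\gamma(m)=\frac{\sqrt{2\pi}\,k^{k+m}e^{-k}}{\Gamma(k+m+\frac12)}.
\]

\subsection{Lifts and Eisenstein series}
For a lift we write
\[
T=1+t,\qquad\mu=\beta/T,\qquad\nu=1/T.
\]
Note that $\Re T\ge1$ is the same for all lifts. The numbers $bT$ are the primitive vectors with positive real part in the lattice $\mathcal L=k(\mathbb Z\log Q+2\pi i\mathbb Z)$. This lattice has covolume $2\pi k\Re T$, and its shortest nonzero vector has length $\Lambda$. Hence
\begin{equation}\label{hermite}
\Lambda^2\le\tfrac{4\pi}{\sqrt3}\,k\Re T.
\end{equation}
Unless otherwise stated, we use a lift that minimizes $b|T|$, and we put
\[
Y=k|\mu|^2\Re T.
\]
This is a continuous function of $q$. If $Y>\pi/2$, then $\Lambda<2\pi k$, and the minimizing lift is unique because the product of the lengths of two independent lattice vectors is at least the covolume. For the same reason the lifts in Theorems \ref{thm2} and \ref{thm3} are minimizing.

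Suppose that $\Lambda<2\pi k$, so that $|\mu|=\pi/\Lambda$ and $Y\ge\pi\sqrt3/4$. Write $Q=e^{2\pi i\tau}$ with $\tau=a/b+iT/(2\pi k)$. Then $b\tau-a=i/(2k\mu)$. A modular substitution sending $a/b$ to $\infty$ takes $Q$ to a point $\widetilde Q$ with $|\widetilde Q|=e^{-4Y}$. With $y=k\mu^2$, the transformation laws read
\begin{equation}\label{modular}
\frac{E_2(Q)}k=12\nu-4yE_2(\widetilde Q),\quad
\frac{E_4(Q)}{k^2}=16y^2E_4(\widetilde Q),\quad
\frac{E_6(Q)}{k^3}=-64y^3E_6(\widetilde Q).
\end{equation}
From these, \eqref{hermite} and the law for Dedekind's eta function,
\begin{equation}\label{size}
E_{2j}(Q)=O\big((k/\Lambda)^{2j}\big)\quad(j=1,2,3),\qquad\prod_{n\ge1}|1-Q^n|^3\gg e^{-Y/2}.
\end{equation}
These bounds also hold when $\Lambda=2\pi k$, since then $|Q|\le e^{-\pi\sqrt3}$.

\subsection{Comparison with a theta function}
We give $E_{2j}$ the weight $2j$.

\begin{proposition}\label{theta}
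There are $Z_l\in\mathbb Q[E_2,E_4,E_6]$ $(l\ge2)$, with all monomials of weight at most $3l/2-1$, such that the following holds. Fix $M,N\ge1$ and then a sufficiently large $J$. If $Y\le2M\log k$, then $F$ has exactly one zero in $|z|\le k^{-11/20}$, and this zero equals
\[
\sum_{l=2}^JZ_l(Q)k^{-l}+O(k^{-N})=O(k^{-1}\log k).
\]
\end{proposition}
\begin{proof}
Put $\lambda=\Lambda/k$, so that $(k\log k)^{-1/2}\ll\lambda\le2\pi$. Let
\[
\vartheta(z)=\sum_m(-1)^{m-1/2}Q^{(m^2-1/4)/2}e^{mz},\qquad\Sigma(z)=\vartheta(z)/\vartheta'(0).
\]
By Jacobi's identity and \eqref{size}, $|\vartheta'(0)|=\prod|1-Q^n|^3\gg k^{-M}$. Classically, $\Sigma$ is $\exp(E_2(Q)z^2/24)$ times the Weierstrass sigma function of $k^{-1}\mathcal L$. Thus $\Sigma$ is entire in $(z,E_2,E_4,E_6)$, and its coefficient of $z^{2j+1}$ is a rational polynomial of weight $2j$. By \eqref{size}, $\Sigma(\lambda w)/\lambda=w+O(w^3)$ for $|w|\le1$.

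Let $p_j(m)$ be the polynomial of degree $j+1$ that equals $\sum_{r=1}^{m-1/2}r^j$ for positive half-integers $m$. Then $p_1=(m^2-\frac14)/2$, and $|p_j(m)|\le|m|^{j+1}$ for all half-integers. For $|m|<k$,
\[
q^{p_1(m)}\frac{\gamma(m)}{\gamma(1/2)}=Q^{p_1(m)}\,\mathcal D(m,1/k),\qquad
\mathcal D(m,h)=\exp\sum_{j\ge2}\frac{(-h)^jp_j(m)}{j}.
\]
Let $\mathcal D_J$ be the Taylor polynomial of $\mathcal D$ of degree $J$ in $h$. Its coefficient of $h^l$ has degree at most $3l/2$ in $m$. If $|m|\le k^{3/5}$, then $\mathcal D$ is bounded for $|h|\le k^{-9/10}$, so $\mathcal D-\mathcal D_J=O(k^{-J/10})$ at $h=1/k$. If $|m|>k^{3/5}$, then $\gamma(m)/\gamma(1/2)$ and $|Q|^{p_1(m)}$ are $O(\exp(-c|m|k^{-2/5}))$ for some $c>0$. Also $Q^{p_1(m)}e^{mz}$ is bounded for $|z|\le k^{-11/20}$. Hence on this disc
\begin{equation}\label{Fapprox}
\frac{F(z)}{\gamma(1/2)\vartheta'(0)}=\mathcal D_J(\partial_z,1/k)\Sigma(z)+O(k^{1+M-J/10}).
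\end{equation}

For $|z|\le\lambda/2$ and $|h|\le\lambda^{3/2}$ we have $\mathcal D_J(\partial_z,h)\Sigma=\Sigma+O(|h|^2\lambda^{-2})$. So when $|h|\lambda^{-3/2}$ is below a small constant, this function has a unique zero $z(h)$ in a disc of radius $c\lambda$ about $0$, and $z(h)$ is holomorphic. Its Taylor coefficients $Z_l$ $(l\le J)$ are found recursively, do not depend on $J$, and vanish for $l<2$. If $z$ and $h$ are given the weights $-1$ and $-3/2$, every term of the equation has weight at most $-1$. The assertion on weights follows by induction.

Since $k\lambda^{3/2}\ge k^{1/5}$, Cauchy's estimate gives $z(1/k)=\sum_{l\le J}Z_lk^{-l}+O(k^{-J/5})$ and $z(1/k)=O(\Lambda^{-2})$. The main term of \eqref{Fapprox} has derivative $1+o(1)$ on the disc, so Rouch\'e's theorem completes the proof.
\end{proof}

\subsection{The saddle points}
Let
\[
\Phi(u,s)=(u-1)s-(u\log u-u+1)-\tfrac12t(u-1)^2.
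\]
Its critical points satisfy $\log u+t(u-1)=s$. At such a point
\begin{equation}\label{critical}
\Phi(u,s)-\Phi(0,s)=u+\tfrac12tu^2,\qquad\Phi_{uu}=-v,\quad\text{where } v=t+1/u.
\end{equation}
Substituting \eqref{phi} and \eqref{L0}, we find
\begin{equation}\label{balance}
\log u_\pm+t(u_\pm-1)=L_0\pm i\beta,\qquad\Phi(u_+,L_0+i\beta)=\Phi(u_-,L_0-i\beta),
\end{equation}
and also
\begin{equation}\label{dt}
tu_\pm=\phi(\cot\theta\pm i),\qquad\beta\frac{dt}{d\phi}=u_+u_-v_+v_-.
\end{equation}
We put $\Delta=u_+-u_-=2i\rho\sin\theta$, and call $(b,t)=(1,0)$ and $(2,\pm i\tau_*)$ the \emph{exceptional points}.

\begin{lemma}[cf.\ {\cite[Lemma 3.7]{XZ}}]\label{branch}
For $\Re t>0$, equation \eqref{phi} has a unique solution with $0<\Re\phi<\beta$. It is holomorphic in $t$ and extends continuously to $\Re t\ge0$, with $\phi(0)=0$. For $t\ne0$ we have $0<\Re\phi<\beta$, unless $b=2$ and $t\in[-i\tau_*,i\tau_*]$, in which case $\phi\in[-iy_*,iy_*]$. Away from the exceptional points, $u_\pm$, $v_\pm$ and $\Delta$ are finite and nonzero.
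\end{lemma}
\begin{proof}
For $\phi=a+iy$,
\[
\beta\Re t=a+\frac{(a^2-y^2)\sin2(\beta-a)-2ay\sinh2y}{\cosh2y-\cos2(\beta-a)}.
\]
This is at most $0$ for $a=0$ and at most $-\beta$ for $a=\beta$, $y\neq 0$. For $0<a<\beta$ it is negative when $|y|$ exceeds a constant, because $\sin2(\beta-a)\ge-2a$. Hence the set $\Omega=\{0<a<\beta,\ \Re t>0\}$ is bounded, and $\phi\mapsto t$ maps it properly onto the right half-plane. The only pole in $\overline\Omega$ is the simple pole $\phi=\beta$, so the degree is one. At a point of the imaginary axis the cluster set of the inverse is connected and finite. This gives the continuous extension. Injectivity also shows that $dt/d\phi\ne0$ at every point of $\overline\Omega$ with $0<a<\beta$.

Now consider the points $\phi=iy$. If $b\ge3$, only $y=0$ lies in $\overline\Omega$, and $dt/d\phi=1/\beta$ there. If $b\le2$, then $t=i\tau(y)$ is imaginary, and a point with $\tau'(y)\ne0$ lies in $\overline\Omega$ exactly when $\tau'(y)>0$. For $b=1$, $\pi\tau=y(1-y\coth y)$ has negative derivative for $y\ne0$. For $b=2$, $\frac\pi2\tau=y(1-y\tanh y)$ has derivative $(1-y\tanh y)^2-y^2$, which is positive for $|y|<y_*$ and negative for $|y|>y_*$; and $\tau(y_*)=\tau_*$. The last assertion follows from \eqref{dt} and $\beta t\sin\theta=\phi(\sin\theta+\phi\cos\theta)$.
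\end{proof}

\begin{lemma}\label{location}
Suppose that $b\ge3$, or that $b=2$ and $t\notin[-i\tau_*,i\tau_*]$. Then
\begin{equation}\label{right}
0<\pm\arg u_\pm<\pi/2,\qquad\Re(u_\pm+\tfrac12tu_\pm^2)>0.
\end{equation}
If $b=1$ and $t=i\tau$ with $\tau>0$, then either \eqref{right} holds, or
\begin{equation}\label{left}
0<\arg u_+<\pi/2,\qquad-3\pi/2<\arg u_-\le-\pi/2,\qquad\Im u_-<\Im u_+.
\end{equation}
\end{lemma}
\begin{proof}
Let $t=i\tau$ with $\tau>0$, and with $\tau>\tau_*$ if $b=2$. Write $\tau u_\pm=\xi_\pm+i\eta_\pm$. By \eqref{critical} and \eqref{balance},
\begin{gather}
|u_+|e^{-\eta_+}=|u_-|e^{-\eta_-},\qquad\xi_+(1-\eta_+)=\xi_-(1-\eta_-)=:c,\label{real}\\
\arg u_+-\arg u_-+\xi_+-\xi_-=2\beta,\label{imag}
\end{gather}
where $c=\tau\Re(u_\pm+\frac12tu_\pm^2)$. As $t\to\infty$ we have $\theta\sim\beta/t$ and $tu_\pm=t\pm i\beta+o(1)$. Since $\tau\Delta=2\phi$, Lemma \ref{branch} gives $\xi_+>\xi_-$. Also $\eta_+>\eta_-$, because this holds for large $\tau$ and $\phi$ is never real.

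The inequalities $\xi_+>0$ and $\eta_-<1$ hold for large $\tau$, and we claim that they persist. If $\xi_+=0$, then $\xi_-<0$ and $\eta_-=1$, so $\tau|u_+|e^{-\eta_+}<e^{-1}<\tau|u_-|e^{-\eta_-}$, contrary to \eqref{real}. If $\xi_+>0$ and $\eta_-=1$, then $\eta_+=1$, contrary to $\eta_+>\eta_-$.

If $\xi_->0$, then $c>0$ and $\eta_\pm<1$. The function $e^{-2\eta}(\eta^2+c^2(1-\eta)^{-2})$ takes equal values at $\eta_\pm$. It decreases for $\eta<0$ and increases on $(0,1)$, so $\eta_-<0<\eta_+$. If $\xi_-\le0$, then $\eta_+\ge1$. By continuity, $0<\arg u_+<\pi/2$ and $-3\pi/2\le\arg u_-<0$ throughout. If $\xi_-=0$, then $\eta_+=1$, and with $\alpha=\arg u_+$ equation \eqref{imag} gives
\[
2\beta+\arg u_-=\alpha+\cot\alpha>\pi/2.
\]
This forces $b=1$ and $\arg u_-=-\pi/2$. The lemma follows for the values of $t$ considered so far.

Let $b\ge2$. For $b\ge3$ and $t=0$, \eqref{right} is clear. For $b=2$ and $\phi=iy$ with $|y|\le y_*$, we have $u_\pm=\pm i\rho e^{\pm y}$ with $\rho>0$. By conjugation, the weak form of \eqref{right} therefore holds on the whole imaginary axis. The functions $\arg u_\pm$ are bounded and harmonic, and $u_\pm+\frac12tu_\pm^2=t/2+O(1)$. The maximum principle gives \eqref{right} for $\Re t>0$.
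\end{proof}

\subsection{An integral representation}
Put $R(x)=\sqrt{2\pi}\,x^xe^{-x}/\Gamma(x+\frac12)$. In the sector $|\arg x|\le3\pi/4$, both $R$ and $1/R$ are bounded, and $\log R$ has Stirling's expansion in odd powers of $1/x$. By a \emph{contour} we mean a path that goes once counterclockwise around the positive real axis and begins and ends with horizontal rays. It may pass through $0$ along the imaginary axis.

\begin{lemma}\label{integral}
There are numbers $g_r$ with $|g_r|=b^{-1/2}$ such that for every contour $\mathcal C$,
\[
\mathcal F(z):=\frac{e^{-t/(8k)}F(z)}{g_0\sqrt{2\pi k}}=-\sqrt{\frac k{2\pi}}\int_{\mathcal C}I(u)\,du.
\]
Here $I$ is holomorphic off the positive axis. For $\pm\Im u>0$ and $m=k(u-1)$,
\begin{equation}\label{I}
I(u)=e^{k\Phi(u,z\pm i\beta)}R(ku)\sum_{r=0}^\infty\frac{g_r}{g_0}e^{\pm2ir\beta m}
=\frac{e^{k\Phi(u,z\pm i\beta)}}{R(-ku)}\sum_{r=0}^{b-1}\frac{g_r}{g_0}e^{\pm2ir\beta m}.
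\end{equation}
\end{lemma}
\begin{proof}
On the half-integers, $\chi(m)=(-1)^{m-1/2}\zeta^{(m^2-1/4)/2}$ satisfies $\chi(-m)=\chi(m+b)=-\chi(m)$. Let $l$ run over $\frac12,\frac32,\dots,b-\frac12$, and put
\[
g_r=\frac1b\sum_l\chi(l)e^{-i(2r+1)\beta l},\qquad K(m)=\sum_l\frac{\beta\chi(l)}{\sin\beta(m-l)}.
\]
Then $g_{r+b}=-g_r$. Also $|g_r|^2=1/b$, because $\sum_l\chi(l+d)\overline{\chi(l)}=0$ unless $b\mid d$. The function $K$ is even and has residue $\chi(m)$ at each half-integer $m$. For $\pm\Im m>0$,
\[
K(m)=-2\pi i\sum_{r\ge0}g_re^{\pm i(2r+1)\beta m}.
\]
Apply the residue theorem to $I=K(m)\gamma(m)e^{mz-tm^2/(2k)}/(-2\pi ig_0)$. The zeros of $\gamma$ cancel the poles with $m<-k$, and $\gamma$ decays faster than any exponential to the right. This gives the integral and the first expression in \eqref{I}. The second follows from $R(x)R(-x)=1+e^{\pm2\pi ix}$ for $\pm\Im x>0$.
\end{proof}

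Define $H(u)=\Re\Phi(u,z\pm i\beta)$ for $\pm\Im u\ge0$. This function is continuous on $\mathbb C$. By \eqref{I}, $|I|\ll be^{kH}$ if $\Re u\le0$ or $k\beta|\Im u|\ge1$. Off the real axis, with $u=x+iy$,
\begin{equation}\label{convex}
H_{xx}=-H_{yy}=-\Re(t+1/u).
\end{equation}
When $b=1$, the second expression in \eqref{I} is valid for $0<\pm\arg u<2\pi$, and \eqref{convex} holds on the negative axis too.

Let $u(s)$ be a critical point with $v\ne0$. By Laplace's method \cite[Chapter 4]{Ol}, its contribution to $\sqrt{k/2\pi}\int e^{k\Phi(u,s)}R(ku)\,du$ has, up to sign, the expansion $\exp\sum_{j\ge0}k^{1-j}S_j(s)$, where
\[
S_0=\Phi(u(s),s),\quad S_0'=u-1,\quad S_1=-\tfrac12\log v,\quad S_j\in\mathbb Q[1/u,1/v]\quad(j\ge2).
\]
For $z$ near $L_0$ we use the critical points near $u_\pm$, and put
\[
\Psi_j(z)=S_j(z+i\beta)-S_j(z-i\beta).
\]
Then $\Psi_0(L_0)=0$ and $\Psi_0'(L_0)=\Delta\ne0$. So the identity of formal series
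\begin{equation}\label{formal}
\sum_{j\ge0}h^j\,\Psi_j\big(L_0+L_1h+L_2h^2+\cdots\big)=0
\end{equation}
defines $L_1,L_2,\dots$ recursively.

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{saddle}
Fix $N$, let $M\ge N$ be sufficiently large in terms of $N$, and assume that $Y\ge M\log k$. Then $b|T|\ll k$ and $k\beta\ge\sqrt k$. Write $z=L_0+\omega/\Delta$. We shall prove the following two statements uniformly, outside fixed neighbourhoods of $(b,t)=(2,\pm i\tau_*)$.
\begin{itemize}
\item[(A)] For some $r>0$, each $\Psi_j$ is holomorphic and $O_j(\beta)$ in $|\omega|\le r\beta$.
\item[(B)] If $k\omega$ is bounded, then
\[
\mathcal F(z)\exp\Big(-\sum_{j=0}^Nk^{1-j}S_j(z-i\beta)\Big)=\exp\Big(\sum_{j=0}^Nk^{1-j}\Psi_j(z)\Big)-1+O(k^{-N}).
\]
\end{itemize}

\begin{lemma}\label{root}
Suppose that {\rm(A)} and {\rm(B)} hold. Then $L_j=O(\beta/|\Delta|)$ for $j\ge1$, and $F$ has exactly one zero with $|k\omega+\Psi_1(L_0)|<1$. This zero is
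\[
z=\sum_{j<N}L_jk^{-j}+O(\beta|\Delta|^{-1}k^{-N}).
\]
\end{lemma}
\begin{proof}
By (A), the exponent on the right of (B) is $k\omega+\Psi_1(L_0)+o(1)$. Rouch\'e's theorem gives the unique zero, and its coordinate $\omega$ is within $O(k^{-N-1})$ of the root of $\sum_{j\le N}k^{-j}\Psi_j$. Apply the implicit function theorem to $\beta^{-1}\sum_{j\le N}h^j\Psi_j$ in the variable $\omega/\beta$. By (A), the root $\omega(h)$ is holomorphic and $O(\beta)$ on a disc of fixed radius. Its Taylor coefficients of orders $1,\dots,N$ are $\Delta L_1,\dots,\Delta L_N$, so Cauchy's estimate finishes the proof.
\end{proof}

\subsection{Small $\mu$}\label{smallmu}
Let $|\mu|\le\mu_0$, where $\mu_0$ is a small absolute constant. With $s=T\hat s$, the equation for the critical point becomes
\[
\nu\log u+(1-\nu)(u-1)=\hat s.
\]
Its solution $u=1+\hat s+O(\hat s^2)$ is holomorphic for small $\hat s$ and $|\nu|\le2$. Also $v=T(1-\nu+\nu/u)$. With $z=T\hat z$ it follows that
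\[
\Psi_0=2i\beta G_0,\qquad\Psi_j=2i\beta\nu G_j\quad(j\ge1),\qquad
G_0=\frac1{2i\mu}\int_{\hat z-i\mu}^{\hat z+i\mu}(u-1)\,d\hat s,
\]
where every $G_j$ is holomorphic in $(\hat z,\mu^2,\nu)$ on a fixed polydisc. The small root of $G_0$ is $\nu L_0$. Indeed this holds for large positive $t$, when $u_\pm$ are near $1$, and then by continuation in $t$. Since $T\Delta=2i\beta(1+O(\mu))$, we obtain (A).

Equation \eqref{formal} now shows that $\nu L_j$ is holomorphic in $(\mu^2,\nu)$. It vanishes at $\nu=0$, where the equation reduces to $\hat z=0$. Therefore, on a neighbourhood of $\{|\mu|\le\mu_0,\ |\nu|\le1\}$,
\begin{equation}\label{Lseries}
L_j=\sum_{r\ge0}L_{j,r}(\nu)\mu^{2r}\quad\text{is holomorphic},\qquad L_{0,0}=0.
\end{equation}

We turn to (B). On the segment from $L_0-i\beta$ to $L_0+i\beta$, the mean value of $u(s)$ is $1$, and $\Re u'(s)=\Re(1/v)\asymp\Re(1/T)$. Hence
\[
\pm\Im u_\pm\asymp\beta\Re(1/T)=Y/(k\beta).
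\]
For bounded $k\omega$ the critical points move by $O(1/(k\beta))$, so they satisfy the same estimate. Their heights are $H_0+O(1/k)$, where $H_0=\Re S_0(z-i\beta)$. Let $\mathcal C$ consist of the horizontal half-lines through these two points in $\Re u\ge0$, joined along the imaginary axis.

By \eqref{convex}, at distance $x$ from the critical point on either half-line, $H$ has dropped by at least $c\min(x^2,x)$. Since $|t\Im u|\ll|\mu|\Re T$ at the critical points, \eqref{critical} gives $H(0)\le H_0-c$. As $H$ is convex on each half of the imaginary axis, the vertical segment contributes an exponentially small amount. The terms $r\ge1$ in the first formula of \eqref{I} contribute $O(e^{kH_0-cY})$ to $\mathcal F$.

In the term $r=0$ we may restrict to $x\le k^{-2/5}$. There we expand $R(ku)$ and the exponential of the part of $k\Phi$ of degree at least three. Neither depends on $t$ except through the critical point. The remaining Gaussian has $\Re v\ge1/2$, so termwise integration gives Laplace's expansion with an error $O(k^{-N'}e^{kH_0})$ for any fixed $N'$. The main terms have size $|T|^{-1/2}e^{kH_0}\gg k^{-1/2}e^{kH_0}$. So (B) holds if $M$ is large enough.

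Here $\beta/|\Delta|\ll k$. Applying Lemma \ref{root} with $N+1$ in place of $N$, and using \eqref{Lseries}, we see that the zero equals $\sum_{j<N}L_jk^{-j}+O(k^{-N})$.

\subsection{Contours for fixed $b$}\label{contours}
If $|\mu|>\mu_0$, then $b$ and $t$ are bounded. By Lemma \ref{branch}, (A) holds on compact sets without exceptional points.

Take $z=L_0$ and $H_0=H(u_\pm)$. Call a contour \emph{good} if $H<H_0$ on it except at $u_\pm$, and it passes once through each of these points, from one valley to the other. Along the rays $H/|u|\to-\infty$ locally uniformly in $t$. So a good contour stays good for nearby $t$ after a small deformation. In each case below, \eqref{I} shows that near $u_\pm$ the integrand is $e^{k\Phi(u,z\pm i\beta)}$ times a function with the same expansion as $R(ku)$. Laplace's method then gives (B) near $t$, up to the signs of the two terms on the right. These signs are determined by the left side and are locally constant in $t$. They are correct for large $t$ by Section \ref{smallmu}, and hence on every connected set of such $t$ that contains large values.

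\emph{Case 1: \eqref{right} holds.} Take the contour of Section \ref{smallmu}. By \eqref{convex}, $H$ is strictly concave on the half-lines and convex on each half of the imaginary axis. By \eqref{critical}, $H(0)<H_0$. So the contour is good.

In the other cases $t=i\tau$ with $\tau\ge0$. Then $H$ is linear on each half of the imaginary axis, and
\begin{equation}\label{Hx}
H_x=\Re L_0-\log|u|+\tau\Im u.
\end{equation}

\emph{Case 2: $b=2$ and $0\le\tau<\tau_*$.} Here $u_\pm$ are imaginary, $\pm\Im u_\pm>0$, and $\tau\Im u_+=y(1+\tanh y)<1$, where $\phi=iy$. Thus $H=H_0$ on the imaginary axis. By \eqref{Hx}, $H_x>0$ between $u_-$ and $u_+$, and also near $0$. Take the horizontal rays to the right of $u_\pm$, and join $u_+$ to $u_-$ by an arc slightly to the left of the axis. At each saddle the ray and the arc lie on opposite sides of a level line, hence in different valleys. So the contour is good.

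\emph{Case 3: $b=1$ and \eqref{left} holds.} Come in horizontally through $u_+$ to the corner $\Re u_-+i\Im u_+$. Go down through $u_-$ to a large depth, and leave horizontally to the right. On this last ray $H$ decreases, by \eqref{Hx}.

If $\Re u_-<0$, then $H$ is strictly concave on the vertical side, so $H<H_0$ at the corner. On the upper side, $H$ is strictly concave for $\Re u>0$ and convex for $\Re u<0$. So the contour is good. If $\Re u_-=0$, then $H\le H_0$ on the vertical side, with equality for $\Im u\le0$. By \eqref{Hx}, $H_x$ is positive between $u_-$ and $0$ and near $0$, and negative below $u_-$. Moving this side slightly to the left above $u_-$, and to the right below it, gives a good contour.

By Lemma \ref{location} and conjugation, (B) is now proved for $b\ge2$ away from the exceptional points, and for $b=1$ locally uniformly on the imaginary axis minus $0$.

\subsection{The case $b=1$}
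First let $t=|t|e^{i\psi}$ be small, so that $\phi\sim(3\pi t)^{1/3}$. In the variable $U=-tu$ the saddles are $U_\pm=\phi\cot\phi\mp i\phi$, and
\[
\Phi(u,L_0+i\pi)={\rm const}+\frac{g(U)-\kappa(U-1)}t,\qquad g(U)=U\log U+\frac{1-U^2}2,
\]
where $\kappa=g'(U_\pm)=O(\phi^2)$ and $|\arg U-\psi|<\pi$. Note that $g(U)\sim-(U-1)^3/6$ near $1$.

We first construct a contour through $U=1$, passing between the valleys in the directions $\psi/3\pm2\pi/3$, on which $\Re(e^{-i\psi}g)<0$ for $U\ne1$. For $|\psi|<\pi/2$, take the rays from $1$ in the directions $\psi/2\pm3\pi/4$. They start in the required valleys, and the second derivative of $\Re(e^{-i\psi}g)$ along them is $-|\Im(1/U)|$. Far out, where $\Re U<-1$, turn in the direction of increasing $\Re u$. The derivative is then $\Re(U-1-\log U)<0$.

For $\psi=\pi/2$ the lower ray is already horizontal in the $u$-plane. We replace the upper ray by a short segment in the direction $5\pi/6$, followed by a ray in the direction $\pi$, and turn as before. On this ray the initial slope and the second derivative are both negative. The case $\psi=-\pi/2$ is conjugate.

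Fix a small $\delta>0$. Outside the disc $|U-1|<\delta$, keep the contour fixed in the variable $|t|u$. There $\Re(e^{-i\psi}g)\le-c(1+|U|)$, and this persists for nearby $\psi\in[-\pi/2,\pi/2]$. By compactness, for small $|t|$ this part contributes $O(e^{-ck/|t|})$ relative to the saddles.

Inside the disc put $U=\phi\cot\phi-i\phi p$, that is, $u=(u_++u_-+\Delta p)/2$. Then
\[
\frac{d}{dp}\Phi(u,z+i\pi)=\frac{3\pi i}2(1-p^2)\big(1+O(|\phi|+|\phi p|)\big)+\frac\omega2.
\]
This expression and $1/u=-t/U$ are holomorphic in $(p,\phi,\omega)$, including at $\phi=0$. The steepest descent paths of $\frac{3\pi i}2(p-p^3/3)$ through $p=1$ and $p=-1$ lead from the direction $-\pi/6$ to $\pi/2$, and from $\pi/2$ to $7\pi/6$. In terms of $U-1$ these three directions are $\psi/3-2\pi/3$, $\psi/3$ and $\psi/3+2\pi/3$, up to $o(1)$. We use these two paths, joining them to each other and to the outer contour by arcs of $|U-1|=\delta$ within the valleys. For small $\delta$, $\Re\Phi(u,L_0+i\pi)$ decreases along them at least half as fast as the real part of the cubic. Laplace's method therefore applies uniformly, and the $\Psi_j$ are holomorphic in $(\phi,\omega)$ near $(0,0)$. This proves (A) and (B) for small $t$, with the signs fixed on the imaginary axis. In this range $|\Delta|=2|\phi/t|\asymp|t|^{-2/3}$.

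The remaining $t$ lie in a half-annulus $\{r_1\le|t|\le r_2,\ \Re t\ge0\}$, with $r_1$ small and $r_2$ large. We have proved (B) on its entire boundary. For fixed $k$ and $\omega$, the error term in (B) is holomorphic in $t$ and continuous up to the boundary, by Lemma \ref{branch}. The maximum principle gives (B) in the interior.

\subsection{The exceptional points for $b=2$}\label{airy}
At $t=t_*$ and $z=L_0(t_*)$, the upper saddle is $u_*=i/\tau_*$. There $\Phi_{uu}=0$ and $\Phi_{uuu}=-\tau_*^2$, while $u_-$ remains nondegenerate. The contour of Case 2 still has $H<H_0$ away from the two saddles. It meets $u_*$ in the valleys with directions $0$ and $-2\pi/3$.

We use the theorem of Chester, Friedman and Ursell \cite{CFU}; see also \cite{Le} and \cite[Chapter 9]{Ol}. It provides a local coordinate $p$ near $u_*$, depending holomorphically on $(z,t)$, in which
\[
\Phi(u,z+i\beta)=A+Wp-p^3/3.
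\]
We choose it so that $p\sim ce^{-2\pi i/3}(u-u_*)$ at the base point, with $c>0$. Our contour then joins the valleys $\arg p=\mp2\pi/3$. By the same theorem, this part of the integral has an expansion
\[
e^{kA}\Big(k^{-1/3}\Ai(k^{2/3}W)\sum_ja_jk^{-j}+k^{-2/3}\Ai'(k^{2/3}W)\sum_j\tilde a_jk^{-j}\Big),
\]
with holomorphic coefficients and $a_0\ne0$. After $N$ terms the error is
$O\big(k^{-N}|e^{kA}|(k^{-1/3}|\Ai|+k^{-2/3}|\Ai'|)\big)$,
uniformly in a fixed neighbourhood of the base point. Put $B=A-S_0(z-i\beta)$. Dividing by the expansion at $u_-$ defines $P_j$ and $\widetilde P_j$, with $P_0\ne0$.

We must check that the zeros of $\Ai$ are avoided. At $\phi=iy_*$ the function $u_+(\phi)$ has nonzero derivative, while $t-t_*$ has a double zero. So $u_+-u_*$ maps a small half-disc about $t_*$ asymptotically onto a quadrant. By Case 2 and Lemma \ref{location}, this is the quadrant $-\pi/2\le\arg\le0$. Let $p_+$ be the coordinate of $u_+$ when $z=L_0(t)$. Since $L_0(t)-L_0(t_*)=O(t-t_*)$ by \eqref{balance}, we obtain
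\[
-\pi/6-o(1)\le\arg(-p_+)\le\pi/3+o(1).
\]
Thus for $z=L_0$ and small $\varepsilon_0$,
\[
W=p_+^2=O(t-t_*),\qquad|\arg W|\le3\pi/4,\qquad B=-\tfrac23p_+^3=\tfrac23W^{3/2}.
\]
For $|z-L_0|\le2k^{-3/4}$, the point $k^{2/3}W$ is within $o(1)$ of this sector. There $\Ai\ne0$ and $\Ai'/\Ai=O(1+k^{1/3}|W|^{1/2})$.

It follows that the left side $\Xi(z)$ of \eqref{airyeq} is holomorphic on this disc, and that the left side of (B) equals
\begin{equation}\label{Xi}
e^{\Xi(z)}\big(1+O(k^{-N})\big)-1+O(k^{-N}).
\end{equation}
We choose the continuous branch for which $\Xi$ agrees, up to $o(1)$, with the exponent on the right of (B) when $|t-t_*|=\varepsilon_0$. Differentiating the normal form shows that $B_z=\Delta_*:=\Delta(t_*)=i\pi/y_*$ at the base point. Hence for $|z-L_0|\le k^{-3/4}$,
\[
\Xi'(z)=k\Delta_*\big(1+O(|t-t_*|^{1/2}+k^{-1/4})\big).
\]
Also, the asymptotics of $\Ai$ give
\[
\Xi(L_0)=\tfrac16\log k-\tfrac14\log(1+k^{2/3}|W|)+O(1).
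\]
So $\Xi$ is univalent on the disc and has exactly one zero there, at distance $O(k^{-1}\log k)$ from $L_0$. For $t=t_*$ this zero is $L_0-(\log k)/(6k\Delta_*)+O(1/k)$. By \eqref{Xi} and Rouch\'e's theorem, $F$ has exactly one zero with $|\Xi|<1$, and it lies within $O(k^{-N})$ of the zero of $\Xi$.

\subsection{Numbering the zero}
Proposition \ref{theta}, Lemma \ref{root} and Section \ref{airy} each select a simple zero of $F$ that depends continuously on $q$. Their ranges cover $\{0<|q|\le1,\ q\ne1\}$, and the selections agree on the overlaps. Indeed, if $M\log k\le Y\le2M\log k$, then $|\mu|^2\le Y/k$. By \eqref{Lseries}, the zero of Lemma \ref{root} is then $O(k^{-1}\log k)$, so it is the zero of Proposition \ref{theta}. On the other overlap, agreement follows from the choice of the branch of $\Xi$.

We thus have a continuous zero $z(q)$ on a connected set. It tends to $0$ as $q\to0$, since $F\to2\gamma(\frac12)\sinh(z/2)$. The zeros $x_j(q)$ are simple and continuous \cite[Theorem 1.1]{XZ}, so $-kq^{1-k}e^{z(q)}=x_j(q)$ for one fixed $j$. Letting $q\to0$ gives $j=k$. Hence $z(q)=\log X_k$, and Theorems \ref{thm2} and \ref{thm3} are proved. \qed

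\section{Proofs of Theorems \ref{thm1} and \ref{thm4}}\label{match}
\subsection{Matching the two expansions}
Compare Proposition \ref{theta} with \eqref{WZ} for fixed $0<q<1$. As formal series in $h$, $\exp\sum_lZ_l(qe^{-h})h^l=1+\sum_iC_i(q)h^{i+1}$. Replacing $q$ by $qe^h$ gives
\begin{equation}\label{ZD}
\exp\sum_{l\ge2}Z_lh^l=1+\sum_{i\ge1}D_ih^{i+1}.
\end{equation}
In particular $Z_2=A_0$ and $Z_3=0$.

The bounds \eqref{size} alone do not make these series useful when $\Lambda\le k^{1/3}$. To find the missing cancellation, let $Z_{l,j}$ be the part of $Z_l$ of weight $2j$, and call $d=l-j$ its \emph{order}. The weight bound in Proposition \ref{theta} says that $l\le4d-2$. Let $Z_{l,j}^*(y,\nu)$ be obtained from $Z_{l,j}$ by the substitution
\[
E_2=12\nu-4y,\qquad E_4=16y^2,\qquad E_6=-64y^3.
\]
It is homogeneous of degree $j$. If $\Lambda<2\pi k$ and $y=k\mu^2$, then $|y|\le Y$, and \eqref{modular} gives
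\begin{equation}\label{cusppart}
k^{-l}Z_{l,j}(Q)=k^{-d}\big(Z^*_{l,j}(y,\nu)+O(e^{-Y})\big).
\end{equation}

\begin{proposition}\label{matching}
For every $d\ge1$,
\[
\sum_{l-j=d}Z^*_{l,j}(y,\nu)=\sum_{r=0}^dL_{d-r,r}(\nu)y^r.
\]
In particular, $Z^*_{l,j}$ has degree at most $l-j$ in $y$.
\end{proposition}
\begin{proof}
Fix a real $T\ge1$, take $N>d$, and let $M$ be as in Section \ref{saddle}. For large $k$ choose $b$ so that $Y\sim\frac32M\log k$. Then $y\asymp\log k$, and both Proposition \ref{theta} and Section \ref{smallmu} apply. By \eqref{cusppart} and \eqref{Lseries},
\[
\sum_{d<N}k^{-d}\Big(\sum_{l-j=d}Z^*_{l,j}(y,\nu)-\sum_{r=0}^dL_{d-r,r}(\nu)y^r\Big)=O(k^{1/2-N}).
\]
The first polynomial in brackets that did not vanish identically in $y$ would tend to $0$ as $y\to\infty$, which is impossible. So the identity holds for $0<\nu\le1$, and then for all $|\nu|\le1$. The summands on its left are homogeneous of different degrees, which gives the last assertion.
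\end{proof}
The case $d=1$ gives $L_{0,1}=1/6$ and $L_{1,0}=-\nu/2$.

\begin{proof}[Proof of Theorem \ref{thm1}]
If $\Lambda\le\sqrt k$, then $|y|=\pi^2k/\Lambda^2\ge1$. So \eqref{cusppart} and Proposition \ref{matching} give
\begin{equation}\label{orderd}
k^{-l}Z_{l,j}(Q)=O(\Lambda^{-2d}).
\end{equation}
If $\sqrt k<\Lambda\le2\pi k$, then \eqref{size} bounds the same term by $O(k^{j-d}\Lambda^{-2j})=O(\Lambda^{-\min(2d,l)})$. Recall that $d\ge(l+2)/4$ and $Z_3=0$. In both cases, therefore,
\begin{equation}\label{term}
k^{-l}Z_{l,j}(Q)=O\big(\Lambda^{-2\lceil(l+2)/4\rceil}\big).
\end{equation}
By \eqref{ZD}, the same bound holds for $k^{-l}D_{l-1}(Q)$. For $l\ge4n-1$ it is $O(\Lambda^{-2n-2})$.

Take $N=4n+2$. We claim that for $\Lambda\ge\pi/\mu_0$,
\begin{equation}\label{logX}
\log X_k=\sum_{l=2}^{4n-2}Z_l(Q)k^{-l}+O(\Lambda^{-2n-2}).
\end{equation}
If $Y\le M\log k$, this follows from Proposition \ref{theta} and \eqref{term}. Otherwise Section \ref{smallmu}, Proposition \ref{matching} and \eqref{cusppart} give
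\[
\log X_k=\sum_{j+r<N}L_{j,r}\mu^{2r}k^{-j}+O(\Lambda^{-N})=\sum_{l-j<N}k^{-l}Z_{l,j}(Q)+O(\Lambda^{-N}),
\]
and \eqref{term} again yields \eqref{logX}. Exponentiating proves the theorem for $\Lambda\ge\pi/\mu_0$.

For smaller $\Lambda$ it suffices to show that $X_k$ is bounded. This follows from Theorems \ref{thm2} and \ref{thm3}, since $|1-q|\ge1/k$ forces $|t|\ge1$ when $b=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $q$ has order $b\ge2$, Theorem \ref{thm2} with $t=0$ gives $X_k\to\beta/\sin\beta\ne1$. If $\alpha$ is irrational, then $\Lambda\to\infty$, and Theorem \ref{thm1} and \eqref{cusppart} give
\[
X_k-1=\mu^2/6+O(\Lambda^{-4}+k^{-1}),\qquad|\mu|=\pi/\Lambda.
\]
So $X_k\to1$, and $k(X_k-1)$ is bounded exactly when $b+k\|b\alpha\|\gg\sqrt k$ for all $b$ and $k$. Taking $k$ near $b/\|b\alpha\|$ shows that this is equivalent to $\inf_b b\|b\alpha\|>0$.
\end{proof}

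\subsection{The Taylor coefficients}
\begin{proof}[Proof of Theorem \ref{thm4}]
Since $L_{0,1}=1/6$, we have $V_b=O(|bT|^{-4})$, except when $b=1$ and $|t|\le1$, where $V_1=O(1/|t|)$. For $|q|<1$ put
\[
\mathcal E(q)=X_k-1-\frac{A_0(Q)}{k^2}-\sum_{\rm all\ lifts}V_b(t).
\]
Apply Cauchy's formula for the coefficient of $q^n$ on the circle $|q|=e^{-1/n}$, where $\Re T=1+k/n$. For each $\zeta$, the lifts unfold the circle to the line $\Re t=k/n$, and so contribute $k^{-1}\zeta^{-n}\widehat V_b(n/k)$. The sum over $\zeta$ converges absolutely. It remains to show that the mean of $|\mathcal E|$ over the circle is $O((\log k)/(k^2\Re T))$.

We claim that
\begin{equation}\label{E}
\mathcal E=O(k^{-1}\Lambda^{-2}),
\end{equation}
with an extra factor $|t|^{-1/3}$ if $b=1$ and $|t|\le1$, and an extra factor $\log k$ if $b=2$ and $|t\pm i\tau_*|\le\varepsilon_0$.

The vectors of $\mathcal L$ that are not multiples of a given shortest vector lie on parallel lines, spaced $\delta=2\pi k\Re T/\Lambda\gg\Lambda$ apart. The corresponding lifts contribute $O(\Lambda^{-1}\delta^{-3})=O(k^{-1}\Lambda^{-2})$. So only the minimizing lift matters.

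If $\Lambda>\sqrt k$, then \eqref{E} follows from Theorem \ref{thm1} with the remainder $O(\Lambda^{-4})$. Let $\Lambda\le\sqrt k$, and put $\eta=k^{-2}A_0(Q)-\mu^2/6$. By \eqref{cusppart},
\[
\eta=-\frac\nu{2k}+O(k^{-1}e^{-Y}+k^{-2})=O(k^{-1}).
\]
We have to estimate $X_k-e^{L_0}-\eta$. If $|\mu|>\mu_0$, the claimed bounds follow from Theorems \ref{thm2} and \ref{thm3} with $N=1$. If $|\mu|\le\mu_0$, then $L_0=O(\Lambda^{-2})$, and it is enough to prove that
\[
\log X_k=L_0+\eta+O(k^{-1}\Lambda^{-2}).
\]
For $\Lambda\le k^{1/3}$ this is Theorem \ref{thm2} with $N=2$, because $L_1=-\nu/2+O(\mu^2)$. For $\Lambda>k^{1/3}$ use \eqref{logX} with the remainder $O(\Lambda^{-6})$. The term of order $1$ is $\mu^2/6+\eta+O(k^{-2})$. By Proposition \ref{matching}, the terms of order $2$ sum to $L_{0,2}\mu^4+O(k^{-1}\Lambda^{-2})$. The others are $O(\Lambda^{-6})$ by \eqref{orderd}. This proves \eqref{E}.

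By \eqref{hermite}, a lift with $b|T|=\Lambda$ has $b\ll\sqrt k$. Hence the mean of $\Lambda^{-2}$ over the circle is
\[
\ll\frac1{k^2}+\frac1k\sum_{b\ll\sqrt k}b\int_{-\infty}^\infty\frac{d(\Im T)}{b^2|T|^2}\ll\frac{\log k}{k\Re T}.
\]
The arcs carrying an extra factor occur only when $\Re T\le2$. They have length $O(1/k)$ and contribute $O(k^{-2}\log k)$. This completes the proof.
\end{proof}

\end{document}
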